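\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\gap}{\triangleleft_2(k)}

\begin{document}

\title[A gap near a free boundary]{The interaction of a gap with a free boundary: a short proof via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider lozenge tilings of a half plane with a free boundary, from which a triangle of side two, pointing away from the boundary, has been removed at distance $r$. Ciucu and Krattenthaler proved that the correlation of this gap with the boundary is asymptotic to $\frac1{4\pi r}$ as $r\to\infty$. We give a short proof. In a finite half hexagon, the ratio of the numbers of tilings with and without the gap turns out to be the squared distance, in a weighted $L^2$-space, from one monomial to the span of some others. One beta integral and Parseval's identity determine this distance.
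\end{abstract}

\maketitle

\section{Introduction}

Correlations of gaps in dimer systems go back to Fisher and Stephenson \cite{FS}, who worked on the square lattice. For the hexagonal lattice, where dimer coverings are lozenge tilings, Ciucu found that distant gaps interact like electric charges in the plane (see e.g.\ \cite{C}). Ciucu and Krattenthaler \cite{CK} then showed that a free boundary plays the part of a conductor: it attracts a triangular gap of side two, the correlation being asymptotic to $1/(4\pi r)$ at distance $r$.

We know of two earlier approaches to this interaction. In \cite{CK}, the number of tilings of a half hexagon with the gap is written as a Pfaffian, which is evaluated by identification of factors and interpolation. This requires several families of row relations, hypergeometric identities and a Pfaffian of Mehta and Wang. The correlation is then obtained from the enumeration of symmetric plane partitions and the asymptotics of two ${}_5F_4$-series. The second approach is due to Gilmore \cite{G2}, who treats several collinear gaps (see \cite{G1} for a gap that points towards the boundary). He removes the free boundary by the factorization theorem of \cite{CK2}, of which Byun \cite{B} has since given a simpler proof. He then exhibits an $LU$-decomposition of the resulting path matrix, verifies it by recurrences, and analyzes the Schur complement by means of hypergeometric formulas.

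In this paper we observe that the numbers of tilings with and without the gap are both \emph{Gram determinants of monomials}, and that the gap adds exactly one monomial to the list. Their ratio is therefore a squared distance, and neither determinant has to be evaluated. Apart from textbook linear algebra and analysis, the proof uses only the standard Pfaffian formula for nonintersecting paths with free ends.

Several ingredients come from earlier work. Our paths of lozenges are those of \cite{G1,G2} rather than those of \cite{CK}. Prolonging paths by forced steps so as to obtain a Hankel determinant is a device familiar from Desainte-Catherine and Viennot \cite{DV}; here it amounts to the usual replacement of a large triangle by a string of triangles of side two, as in \cite{G2}. That a reflection symmetry reduces a Pfaffian to a determinant of half the size goes back to Gordon \cite{Go}. Finally, a Schur complement is already expressed through the tail of a series in \cite{G2}. What we add is the Gram structure, under which Jacobi polynomials take the place of the $LU$-decomposition, and Parseval's identity that of the summation formulas.

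\section{Set-up and results}

We keep the notation of \cite{CK}. Draw the unit triangular lattice with one family of lines vertical, and fix a lattice point $O$ on a vertical lattice line $\ell$. For positive integers $n$ and $x$, take the lattice hexagon centered at $O$ whose two vertical sides have length $2x$ and whose other four sides have length $2n$. Let $F_{n,x}$ be its part to the left of $\ell$. The side of $F_{n,x}$ along $\ell$ is \emph{free}, which means that the lozenges of a tiling may stick out halfway across it. For $0\le k\le n-1$, let $\gap$ be the left-pointing lattice triangle of side two whose vertical side has its midpoint at distance $k\sqrt3$ directly to the left of $O$.

Write $\M(R)$ for the number of lozenge tilings of a region $R$. For real $\xi>0$, the \emph{correlation} of the gap with the free boundary is
\begin{equation}\label{eq:def}
\omega_f(k;\xi):=\lim_{\substack{n\to\infty\\ x/n\to\xi}}
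\frac{\M(F_{n,x}\setminus\gap)}{\M(F_{n,x})}.
\end{equation}
The existence of the limit is part of what we prove. The case of main interest is that of regular hexagons, $x=n$, and we put $\omega_f(k):=\omega_f(k;1)$. The following is the main theorem of \cite{CK}, together with its extension to all $\xi$ (Theorems~1 and~15 there).

\begin{theorem}\label{thm:main}
As $k\to\infty$,
\begin{equation}\label{eq:main}
\omega_f(k)\sim\frac1{4\pi\,\mathrm d(\gap,\ell)},
\end{equation}
where $\mathrm d(\gap,\ell)=k\sqrt3$ is the Euclidean distance from the gap to $\ell$. More generally, for each fixed $\xi>0$,
\begin{equation}\label{eq:xi}
\omega_f(k;\xi)=\frac1{4\pi k\sqrt{\xi(2+\xi)}}
\left(\frac2{1+\xi}\right)^{4k+2}\bigl(1+O(1/k)\bigr).
\end{equation}
\end{theorem}

The same argument gives the response of the correlation to a displacement of the gap, which is \cite[Theorem~2]{CK}.

\begin{theorem}\label{thm:field}
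As $k\to\infty$,
\[
\frac{\omega_f(k+1)}{\omega_f(k)}-1\sim-\frac1k.
\]
\end{theorem}

Both theorems are deduced from an exact formula for the ratio in \eqref{eq:def}, stated in Section~3. We express the two tiling numbers as Gram determinants in Section~4, prove the formula in Section~5, and pass to the limit in Section~6. Section~7 is not needed for Theorems~\ref{thm:main} and~\ref{thm:field}. It shows that the enumeration formula of \cite{CK} follows as well.

\section{An exact formula for the ratio of tiling numbers}

For integers $0\le k\le n-1$ and $j\ge0$, put
\begin{multline}\label{eq:c}
c_j:=\frac{2^{4k+1}}{\pi}\,(2n+2j+1)\,
\frac{\Gamma(j+\frac12)\,\Gamma(2n+j+1)}{\Gamma(j+1)\,\Gamma(2n+j+\frac32)}\\
\times
\left(\frac{\Gamma(n+k+\frac32)\,\Gamma(n+j-k)}{\Gamma(n-k)\,\Gamma(n+j+k+2)}\right)^{2}.
\end{multline}

\begin{theorem}\label{thm:exact}
If $n,x\ge1$ and $0\le k\le n-1$, then
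\begin{equation}\label{eq:exact}
\frac{\M(F_{n,x}\setminus\gap)}{\M(F_{n,x})}
=\sum_{j=x}^{\infty}c_j
=\binom{4k+1}{2k}-\sum_{j=0}^{x-1}c_j.
\end{equation}
\end{theorem}

\begin{remark}
For $n=1$ and $k=0$ we have $c_0=\frac9{10}$ and $c_1=\frac1{14}$, so that \eqref{eq:exact} gives $\frac1{10}$ for $x=1$ and $\frac1{35}$ for $x=2$. Indeed, $F_{1,1}$ and $F_{1,2}$ have $10$ and $35$ tilings, and with the gap removed each of them has just one.
\end{remark}

\section{Lozenge tilings, lattice paths and Gram determinants}

Use coordinates $(a,h)$ with origin $O$, horizontal unit $\sqrt3/2$ and vertical unit $1/2$. The midpoints of the vertical unit edges are then the integer points with $a+h$ odd. By a \emph{path} we mean a lattice path with steps $(1,\pm1)$ that starts at such a point and ends on $\ell$. A path that starts on $\ell$ has no steps. We write $h(P)$ for the height at which the path $P$ ends. A family of paths is \emph{nonintersecting} if no two of them share a point. Two paths of such a family never change their vertical order, because the difference of their heights is even and changes by at most $2$ in each step.

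Put $A_s^{\pm}:=(-2s,\pm1)$. For a finite set $S$ of nonnegative integers, let $N(S)$ be the number of nonintersecting families consisting of one path from each of the $2|S|$ points $A_s^\pm$, $s\in S$.

\begin{lemma}\label{lem:paths}
Let $I=\{n,n+1,\dots,n+x-1\}$ and $0\le k\le n-1$. Then
\[
\M(F_{n,x})=N(I)\qquad\text{and}\qquad
\M(F_{n,x}\setminus\gap)=N(I\cup\{k\}).
\]
\end{lemma}

\begin{proof}
In each lozenge that has two vertical sides, join the midpoints of these sides. This is the usual bijection between the tilings of $F_{n,x}$ and the nonintersecting families of paths starting at the $2x$ points
\begin{equation}\label{eq:start}
(-2n,\pm1),\ (-2n,\pm3),\ \dots,\ (-2n,\pm(2x-1))
\end{equation}
of its left side. Such paths cannot leave the region, and the unit triangles that they do not cross are covered in a unique way by lozenges of the third kind.

When $\gap$ is removed, two further paths start on its vertical side, at $A_k^-$ and $A_k^+$. In a nonintersecting family the other paths avoid the gap automatically. Indeed, the vertical edges of the four unit triangles of $\gap$ have midpoints $A_k^\pm$ and $(-2k-1,0)$, and both steps from the last point lead to one of $A_k^\pm$.

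It remains to replace the starting points \eqref{eq:start} by the points $A_s^\pm$, $s\in I$. Take a nonintersecting family with the latter starting points. Suppose that at abscissa $-2s-2$, where $s\in I$, the occupied heights are $\pm1,\pm3,\dots,\pm(2i-1)$. Two steps later these $2i$ paths have distinct odd heights of absolute value at most $2i+1$, and they avoid $A_s^\pm$. Their heights are therefore $\pm3,\dots,\pm(2i+1)$. This happens in exactly one way: the upper $i$ paths go up twice, and the lower $i$ paths go down twice. By induction, there is exactly one choice for the part of the family to the left of $a=-2n$, and the points occupied on this line are those in \eqref{eq:start}.
\end{proof}

We now recall the Pfaffian formula of Okada and Stembridge \cite{O,S}, in its signed form. The only property of Pfaffians that we shall need is $(\Pf Q)^2=\det Q$.

\begin{theorem}\label{thm:pf}
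Let $B_1,\dots,B_p$ be distinct starting points, with $p$ even. For a nonintersecting family $\mathcal P=(P_1,\dots,P_p)$, where $P_i$ starts at $B_i$, let $\operatorname{inv}\mathcal P$ be the number of pairs $i<j$ with $h(P_i)>h(P_j)$. Then
\[
\sum_{\mathcal P}(-1)^{\operatorname{inv}\mathcal P}=\Pf\,(Q_{i,j})_{1\le i,j\le p},
\qquad
Q_{i,j}:=\sum_{P,P'}\sgn\bigl(h(P')-h(P)\bigr),
\]
where $P$ and $P'$ range independently over all paths from $B_i$ and from $B_j$, and $\sgn0=0$.
\end{theorem}

(Let $Z_{i,h}$ be the number of paths from $B_i$ to $(0,h)$. By the Lindstr\"om--Gessel--Viennot theorem \cite[Lemma~1]{L}, \cite[Theorem~1]{GV}, each maximal minor of $Z$ is the signed number of nonintersecting families with a given set of ends. By \cite[Theorem~3]{O}, the sum of the maximal minors of a matrix $Z$ with an even number of rows is $\Pf(ZEZ^t)$, where $E_{h,h'}=\sgn(h'-h)$.)

Let $\mathcal L$ be the real $L^2$-space on $(0,1)$ with inner product
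\[
\langle f,g\rangle:=\frac2\pi\int_0^1f(u)\,g(u)\sqrt{\frac u{1-u}}\,du,
\]
and let $g_s(u):=(4u)^s$. With $r=s+s'$, Euler's beta integral gives
\begin{equation}\label{eq:moment}
\langle g_s,g_{s'}\rangle
=\frac{2\cdot4^r}\pi\,\frac{\Gamma(r+\frac32)\,\Gamma(\frac12)}{\Gamma(r+2)}
=\binom{2r+1}{r}.
\end{equation}

\begin{lemma}\label{lem:gram}
For every finite set $S$ of nonnegative integers, $N(S)$ is the determinant of the Gram matrix $G=(\langle g_s,g_{s'}\rangle)_{s,s'\in S}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:pf}, listing the starting points so that each $A_s^-$ is immediately followed by $A_s^+$. In a nonintersecting family, the paths from $A_s^-$ and $A_s^+$ keep their order, so they do not form an inversion. If $s'>s$, a path from $A_{s'}^\pm$ has an odd height other than $\pm1$ at abscissa $-2s$. It therefore ends above both of the paths from $A_s^\pm$ or below both, and forms $0$ or $2$ inversions with them. Thus every family has sign $+1$, and $N(S)=\Pf Q$.

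Let $P$ start at one of $A_s^\pm$ and $P'$ at one of $A_{s'}^\pm$, and put $r=s+s'$. Then $h(P')-h(P)=d+\sigma$, where $d\in\{0,2,-2\}$ is the difference of the starting heights and $\sigma$ is a sum of $2r$ terms $\pm1$. As $(P,P')$ varies, each sequence of $2r$ signs occurs once. By symmetry $\sum\sgn\sigma=0$, so the entries of $Q$ with $d=0$ vanish. Since $\sigma$ is even, $\sgn(\sigma+2)-\sgn\sigma$ equals $1$ for $\sigma\in\{0,-2\}$ and $0$ otherwise. Hence the entry with $d=2$ is
\[
\binom{2r}{r}+\binom{2r}{r-1}=\binom{2r+1}{r}=\langle g_s,g_{s'}\rangle,
\]
and by symmetry the entry with $d=-2$ is its negative. Permuting rows and columns alike, we obtain
\[
N(S)^2=\det Q=\det\begin{pmatrix}0&G\\-G&0\end{pmatrix}=(\det G)^2.
\]
The $g_s$ are linearly independent, so $\det G>0$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}

Adjoining a vector to a linearly independent list multiplies the Gram determinant by the squared distance from that vector to the span of the list. Lemmas~\ref{lem:paths} and~\ref{lem:gram} therefore give
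\begin{equation}\label{eq:dist}
\frac{\M(F_{n,x}\setminus\gap)}{\M(F_{n,x})}=\operatorname{dist}(g_k,V)^2,
\qquad V:=\operatorname{span}\{u^n,\dots,u^{n+x-1}\}\subset\mathcal L.
\end{equation}

An orthogonal basis adapted to $V$ is supplied by Rodrigues' formula for the Jacobi polynomials. We verify the few facts that we need. For $j\ge0$ let
\[
e_j(u):=u^{-n-\frac12}(1-u)^{\frac12}\,
\frac{d^j}{du^j}\Bigl(u^{2n+j+\frac12}(1-u)^{j-\frac12}\Bigr).
\]
Write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$, with $(\alpha)_0=1$. By Leibniz's rule and the Vandermonde convolution, $e_j$ is $u^n$ times a polynomial of degree $j$ with leading coefficient $(-1)^j(2n+j+1)_j$. In particular, $e_0,\dots,e_{x-1}$ span $V$.

For any integer $s\ge0$, integrating by parts $j$ times yields
\begin{align}
\langle u^s,e_j\rangle
&=\frac2\pi\int_0^1u^{s-n}\,\frac{d^j}{du^j}\Bigl(u^{2n+j+\frac12}(1-u)^{j-\frac12}\Bigr)\,du\notag\\
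&=\frac2\pi\,(n-s)_j\int_0^1u^{n+s+\frac12}(1-u)^{j-\frac12}\,du\notag\\
&=\frac2\pi\,(n-s)_j\,\frac{\Gamma(n+s+\frac32)\,\Gamma(j+\frac12)}{\Gamma(n+s+j+2)}.
\label{eq:beta}
\end{align}
The boundary terms vanish, being $O(u^{n+s+3/2})$ at $0$ and $O((1-u)^{1/2})$ at~$1$.

We use \eqref{eq:beta} three times. For $n\le s<n+j$ it is zero, so the $e_j$ are pairwise orthogonal. For $s=n+j$, after multiplication by the leading coefficient of $e_j$, it gives
\[
\langle e_j,e_j\rangle
=\frac2\pi\,\frac{j!\,\Gamma(2n+j+\frac32)\,\Gamma(j+\frac12)}{(2n+2j+1)\,(2n+j)!}.
\]
For $s=k$ it then shows, on comparison with \eqref{eq:c}, that
\[
\frac{\langle g_k,e_j\rangle^2}{\langle e_j,e_j\rangle}=c_j.
\]

Finally, the $e_j$ are complete in $\mathcal L$. For if $f$ is orthogonal to all of them, then $u^nf$ is orthogonal to all polynomials; these are dense by Weierstrass' theorem, so $f=0$. Parseval's identity now gives
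\[
\operatorname{dist}(g_k,V)^2=\sum_{j\ge x}c_j
\qquad\text{and}\qquad
\sum_{j\ge0}c_j=\langle g_k,g_k\rangle=\binom{4k+1}{2k},
\]
the last equality being \eqref{eq:moment}. Together with \eqref{eq:dist}, this proves Theorem~\ref{thm:exact}.\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:field}}

\begin{lemma}\label{lem:int}
For all $\xi>0$ and all integers $k\ge0$, the limit \eqref{eq:def} exists, and
\begin{equation}\label{eq:int}
\omega_f(k;\xi)=\frac1\pi\int_0^{2/(1+\xi)}\frac{t^{4k+2}}{\sqrt{4-t^2}}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
By Stirling's formula, $\Gamma(z+\alpha)/\Gamma(z+\beta)=z^{\alpha-\beta}(1+O(1/z))$ as $z\to\infty$, for fixed $\alpha$ and $\beta$. Apply this in \eqref{eq:c} with $z=j$, $2n+j$, $n$ and $n+j$. Uniformly for $j\ge\xi n/2$, we get
\[
c_j=\frac1n\,\varphi\Bigl(\frac jn\Bigr)\bigl(1+O(1/n)\bigr),
\qquad
\varphi(y):=\frac{2^{4k+2}}{\pi\,(1+y)^{4k+3}\sqrt{y(2+y)}}.
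\]
The function $\varphi$ is positive, decreasing and integrable on $(0,\infty)$. Hence $\frac1n\sum_{j\ge x}\varphi(j/n)$ differs from $\int_{x/n}^\infty\varphi(y)\,dy$ by at most $\frac1n\varphi(x/n)$. By Theorem~\ref{thm:exact}, the ratio in \eqref{eq:def} therefore tends to $\int_\xi^\infty\varphi(y)\,dy$. The substitution $t=2/(1+y)$ turns this integral into \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\rho=2/(1+\xi)$ and $q(t)=(4-\rho^2t^2)^{-1/2}$. Since $\rho<2$, we have $q(t)=q(1)+O(1-t)$ on $[0,1]$. Rescaling the integral in \eqref{eq:int}, we find
\[
\omega_f(k;\xi)=\frac{\rho^{4k+3}}\pi\int_0^1t^{4k+2}q(t)\,dt
=\frac{\rho^{4k+3}}\pi\left(\frac{q(1)}{4k+3}+O(k^{-2})\right).
\]
As $1/q(1)=\rho\sqrt{\xi(2+\xi)}$, this is \eqref{eq:xi}. For $\xi=1$ it reads $\omega_f(k)\sim1/(4\pi k\sqrt3)$, which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
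Here $\rho=1$, and in the same way
\begin{align*}
\omega_f(k)-\omega_f(k+1)
&=\frac1\pi\int_0^1t^{4k+2}(1-t^4)\,q(t)\,dt\\
&=\frac{4\,q(1)}{\pi(4k+3)(4k+7)}+O(k^{-3}).
\end{align*}
Divide by $\omega_f(k)\sim q(1)/(4\pi k)$.
\end{proof}

\begin{remark}
Let $\theta=1/(1+\xi)$. In the variable $u=t^2/4$, the right-hand side of \eqref{eq:int} is the squared norm of the restriction of $g_k$ to $(0,\theta^2)$. The elements of $V$ are ``incomplete polynomials'' in the sense of Lorentz, and $[\theta^2,1]$ is the interval known from the theory of uniform approximation by such polynomials (see Saff and Varga \cite{SV}). Since $g_k(\theta^2)=(2\theta)^{2k}$, this explains why the correlation is exponential in $k$ unless $\xi=1$.
\end{remark}

\section{The enumeration formula of Ciucu and Krattenthaler}

The tilings of $F_{n,x}$ correspond to symmetric plane partitions. By MacMahon's formula, proved by Andrews \cite{A}, their number is
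\[
\M(F_{n,x})=\frac{(x+\frac12)_{2n}}{(\frac12)_{2n}}
\prod_{s=1}^n\frac{(2x+2s)_{4n-4s+1}}{(2s)_{4n-4s+1}}.
\]
Theorem~4 of \cite{CK} expresses $\M(F_{n,x}\setminus\gap)$ by a sum of $n-k$ terms. After division by the product above and collection of Pochhammer symbols, it is the following statement.

\begin{corollary}
The ratio in \eqref{eq:exact} equals
\[
T(x):=\binom{4k+1}{2k}\frac{(x)_{2n+1}\,U(x)}{(x+\frac12)_{2n}\,(x+n-k)_{2k+1}^2},
\]
where
\[
U(x):=\sum_{i=0}^{n-k-1}\left(\frac{b_i}{x+i}-\frac{b_i}{x+2n-i}\right),
\qquad
b_i:=\frac{(\frac12)_i\,(\frac12)_{2n-i}}{i!\,(2n-i)!}\,(n-k-i)_{2k+1}^2.
\]
\end{corollary}

\begin{proof}
Regard $T$ as a rational function of $x$. Then $T(0)=\binom{4k+1}{2k}$, and $T(x)\to0$ as $x\to\infty$. Moreover,
\begin{equation}\label{eq:diff}
T(x)-T(x+1)=\binom{4k+1}{2k}\frac{(x+1)_{2n}\,W(x)}{(x+\frac12)_{2n+1}\,(x+n-k)_{2k+2}^2},
\end{equation}
with
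\begin{multline*}
W(x):=x\,(x+2n+\tfrac12)(x+n+k+1)^2\,U(x)\\
-(x+2n+1)(x+\tfrac12)(x+n-k)^2\,U(x+1).
\end{multline*}
From $U(-2n-x)=U(x)$ we get $W(-2n-1-x)=-W(x)$. Up to this symmetry, the only possible poles of $W$ are simple poles at $x=-i$, $0\le i\le n-k$. For $i=0$ and $i=n-k$ they are cancelled by the factors $x$ and $x+n-k$. For the other values of $i$ the residue is zero, because
\[
i\,(2n-i+\tfrac12)(n+k+1-i)^2\,b_i=(2n+1-i)(i-\tfrac12)(n-k-i)^2\,b_{i-1}.
\]
So $W$ is a polynomial. At infinity, $U(x)$ and $U(x+1)$ are both $\gamma x^{-2}+O(x^{-3})$ with the same constant $\gamma$, so $W$ has degree at most one. By the symmetry, it is a constant multiple of $2x+2n+1$.

Comparing \eqref{eq:diff} with \eqref{eq:c}, we see that $T(j)-T(j+1)=\lambda c_j$ for all integers $j\ge0$, with $\lambda$ independent of $j$. Hence $T(x)=\lambda\sum_{j\ge x}c_j$ for all integers $x\ge0$. Since $\sum_{j\ge0}c_j=\binom{4k+1}{2k}=T(0)$, we have $\lambda=1$, and Theorem~\ref{thm:exact} completes the proof.
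\end{proof}

\end{document}
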